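\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2cm,right=2cm,bottom=3cm,top=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NGu}{\mathbb{NG}}
\newcommand{\Tu}{\mathcal{T}_u}
\newcommand{\Te}{\mathcal{T}_e}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\cb}[1]{\|#1\|_{cb}}

\begin{document}
\title{The noncommutative Gurarij space without amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of all parts of Lupini's theorem on the noncommutative
Gurarij space. These comprise its existence, uniqueness, universality and
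homogeneity, its characterization and construction through ternary rings of
operators, the universality of its automorphism group, and the fact that no
exact C*-algebra contains it. We show directly that a nonzero separable nuclear
operator space whose universal TRO is its triple envelope has a sharp form of
the Gurarij extension property. The tools are a quasicentral approximate unit
and the essentiality of the triple envelope. This one step replaces both the
amalgamation theory of $1$-exact spaces and the analysis of second duals in the
original proof.
\end{abstract}

\maketitle

\section{Introduction}

In 1966 Gurarij \cite{Gur} found a separable Banach space into which every
isometric embedding of a finite-dimensional space extends, almost
isometrically, to every larger finite-dimensional space. Lusky \cite{Lus}
showed that this determines the space up to isometry. Kubi\'s and Solecki
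\cite{KS} gave an elementary proof of Lusky's theorem, and Ben Yaacov \cite{BY}
derived it from metric Fra\"{\i}ss\'e theory.

The operator space version is due to Oikhberg \cite{Oik}, who also proved
existence. A separable $1$-exact operator space $Z$ is \emph{noncommutative
Gurarij} if, given finite-dimensional $1$-exact spaces $E\subset F$ and
$\varepsilon>0$, each complete isometry $E\to Z$ has an injective linear
extension $\psi:F\to Z$ with $\cb{\psi}\cb{\psi^{-1}}<1+\varepsilon$.

Lupini \cite{Lup} determined the structure of such spaces. His theorem involves
two ternary rings of operators (TROs) generated by an operator space $X$: the
universal TRO $\Tu(X)$ and the triple envelope $\Te(X)$. The identity of $X$
extends to a surjective triple morphism $\sigma_X:\Tu(X)\to\Te(X)$. For an
$M_n$-space there is also a universal $n$-minimal TRO $\Tu^n(X)$. We write
$\Aut(X)$ for the group of surjective complete isometries of $X$, with the
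topology of pointwise convergence.

\begin{theorem}[Lupini {\cite[Theorem 1.1]{Lup}}]\label{main}\leavevmode
\begin{enumerate}
\item Up to surjective complete isometry there is exactly one noncommutative
Gurarij space $\NGu$; see \S\ref{ss:char}.

\item $\NGu$ contains a completely isometric copy of each separable $1$-exact
operator space; see \S\ref{ss:char}.

\item Let $E\subset\NGu$ be finite-dimensional, let $\delta>0$, and let
$\phi:E\to\NGu$ be linear and injective with $\cb{\phi}<1+\delta$ and
$\cb{\phi^{-1}}<1+\delta$. Then $\cb{\alpha|_E-\phi}<\delta$ for some
$\alpha\in\Aut(\NGu)$; see \S\ref{ss:char}.

\item A nonzero separable operator space $X$ is completely isometric to $\NGu$
if and only if $X$ is nuclear and $\sigma_X$ is injective; see \S\ref{ss:char}.

\item Let $X$ be a nonzero separable $M_n$-space, and let
$n\le n_0\le n_1\le\cdots$ be integers tending to infinity, for instance
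consecutive ones. Put $X_0=X$ and $X_{k+1}=\Tu^{n_k}(X_k)$. Then the inductive
limit of $(X_k)$ is completely isometric to $\NGu$. Moreover, the elements
$\alpha$ of $\Aut(X)$ have extensions $\widehat\alpha\in\Aut(\NGu)$ such that
$\alpha\mapsto\widehat\alpha$ is an embedding of topological groups; see
\S\ref{ss:char} and \S\ref{ss:aut}.

\item Each Polish group is topologically isomorphic to a closed subgroup of
$\Aut(\NGu)$; see \S\ref{ss:aut}.

\item No exact C*-algebra and no exact TRO contains a completely isometric copy
of $\NGu$; see \S\ref{ss:exact}.

\item No C*-algebra and no TRO is completely isometric to $\NGu$; see
\S\ref{ss:exact}.
\end{enumerate}
\end{theorem}

Item (3) is the precise form of homogeneity stated in \cite{Lup}, here with the
completely bounded norm in the conclusion. It is summarized there by saying that
complete isometries between finite-dimensional subspaces extend to
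automorphisms. That summary has to be read approximately; see
Remark~\ref{rem:exact}.

The proof in \cite{Lup} has two main parts. Items (1)--(3) rest on an
amalgamation theorem for $1$-exact spaces, obtained by iterating pushouts of
$M_n$-spaces, and on Fra\"{\i}ss\'e theory. This part was later reworked for
general classes generated by injective objects in \cite{LupF}; see also
\cite{BLLM}. Those treatments still proceed by amalgamation. The second part is
the ``if'' direction of (4). It uses the injectivity and type decomposition of
$X^{**}$, a Krein--Milman theorem for rectangular matrix convex sets, lifting
modulo complete $M$-ideals, and rigid rectangular $\mathcal{OL}_{\infty,1+}$
spaces. The operator system counterpart of (4) is the main result of
\cite{LupKW}; we have not compared our argument with the proof given there.

We reverse the order, so that one argument does the work of both parts.
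Theorem~\ref{thm:key} deduces an extension property, with the constant required
in (3), directly from the hypotheses of (4). An extension problem is first
solved in $\Te(X)$ by an explicit formula. The approximating maps given by
nuclearity then carry the solution into $X$, and they almost preserve its matrix
norms because $\Te(X)$ is an essential extension of $X$. The limit in (5)
satisfies these hypotheses, and it is therefore universal. The only amalgam we
ever need, in order to compare with Oikhberg's definition, is a sum of two
subspaces of this limit. Our proof of (7) also avoids Kirchberg's theorem that
exactness passes to quotients.

Several ingredients are borrowed. The extension property and the intertwining
arguments of \S\ref{ss:inter} are those of Kubi\'s and Solecki \cite{KS}, carried
over to operator spaces in \cite[\S4]{Lup}. Proposition~\ref{prop:limit} follows
\cite[\S5.4]{Lup}, and the iteration of universal objects goes back to Kirchberg
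and Wassermann \cite{KW}. The idea of perturbing a map until it induces a triple
morphism onto a matrix algebra, and then lifting, comes from \cite[\S5.2]{Lup}.
Patching two maps by a quasicentral approximate unit is Arveson's device
\cite{Arv}. The treatment of automorphisms follows \cite[\S5.5]{Lup}. No result
of \cite{Lup} is assumed below.

Section~\ref{s:back} lists the standard facts that we use. Section~\ref{s:sep}
contains the main step and the construction. Uniqueness, universality,
homogeneity and the characterization are deduced in Section~\ref{s:NG}, and the
remaining assertions in Section~\ref{s:further}.

\section{Background material}\label{s:back}

\subsection{Operator spaces}

Operator spaces are complex and complete, and maps between them are linear. We
write $f^{(m)}$ for the $m$-th amplification of $f$, and $\iota_E$ for the
inclusion map of a subspace $E$. The inverse of an injective map is defined on
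its range. A \emph{$\delta$-embedding} is an injective map $f$ with
$\cb f<1+\delta$ and $\cb{f^{-1}}<1+\delta$. As the inequalities are strict, a
given $\delta$-embedding remains one after composition with an $\eta$-embedding,
provided $\eta$ is small enough. We use the following facts; see
\cite[\S2.2, \S4.1]{ER}.

\begin{itemize}
\item[(O1)] (Wittstock's theorem) A completely bounded map from a subspace of an
operator space into $B(H)$ extends to the whole space with the same completely
bounded norm.
\item[(O2)] (Smith's lemma) A map $f$ into $M_n$ satisfies
$\cb f=\|f^{(n)}\|$.
\item[(O3)] Bounded maps of finite rank are completely bounded. For maps on a
fixed finite-dimensional space, pointwise norm convergence implies convergence
in $\cb{\cdot}$.
\end{itemize}

For finite-dimensional $E$, let $\ex(E)$ be the infimum of $\cb f\cb{f^{-1}}$
over injective maps $f$ from $E$ into matrix algebras. In general $\ex(X)$ is the
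supremum of $\ex(E)$ over finite-dimensional $E\subset X$, and $X$ is
\emph{$1$-exact} if $\ex(X)\le1$. Exact C*-algebras and exact TROs are $1$-exact
\cite{Pis,KR}.

The space $X$ is \emph{nuclear} if its identity map is a pointwise norm limit of
compositions $X\to M_n\to X$ of two complete contractions, with $n$ varying. By
(O3), nuclear spaces are $1$-exact. Extending the maps $X\to M_n$ by (O1) gives
two further facts. The closure of an increasing union of nuclear spaces is
nuclear. If $X\subset B(H)$ is separable and nuclear, there are complete
contractions
\begin{equation}\label{eq:r}
r_k:B(H)\to X\quad(k\in\mathbb N)\qquad\text{with}\qquad
r_k(x)\to x\quad\text{for all }x\in X .
\end{equation}

\subsection{C*-algebras}

We need three facts about C*-algebras.

\begin{itemize}
\item[(C1)] Every C*-subalgebra of $\ell^\infty(I,M_n)$ is nuclear
\cite[Proposition 2.7.7]{BO}.
\item[(C2)] A $*$-homomorphism onto a finite-dimensional C*-algebra has a
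completely contractive right inverse. This is the elementary case of the
Choi--Effros lifting theorem \cite[Appendix C]{BO}.
\item[(C3)] A closed ideal $J$ of a C*-algebra $A$ has an approximate unit of
positive contractions $(e_\lambda)$ that is \emph{quasicentral}:
$\|e_\lambda a-ae_\lambda\|\to0$ for all $a\in A$ \cite{Arv}. By polynomial
approximation, $e_\lambda^{1/2}$ and $(1-e_\lambda)^{1/2}$ then also commute
asymptotically with each $a\in A$.
\end{itemize}

\subsection{Ternary rings of operators}

A \emph{TRO} is a closed subspace $V\subset B(H)$ with $xy^*z\in V$ for all
$x,y,z\in V$, and a \emph{triple morphism} is a map preserving this product. The
\emph{linking algebra} $\mathcal L(V)$ is the C*-subalgebra of $M_2(B(H))$
generated by a copy of $V$ in the upper right corner. Compression to that corner
is a completely contractive projection $P$ of $\mathcal L(V)$ onto $V$. For
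example, $\mathcal L(M_n)=M_{2n}$. The following facts are standard; see
\cite{Ham} and \cite[\S4.2, \S4.4, \S8.3]{BLM}.

\begin{itemize}
\item[(T1)] A triple morphism $\pi:V\to W$ extends to a $*$-homomorphism
$\mathcal L(V)\to\mathcal L(W)$ that intertwines the corner projections and is
onto if $\pi$ is. Triple morphisms are completely contractive, and injective
ones are completely isometric.
\item[(T2)] Every operator space $X$ generates a TRO $\Te(X)$, its \emph{triple
envelope}, with the following property. If a completely isometric copy of $X$
generates a TRO $V$, then the identity of $X$ extends to a triple morphism of
$V$ onto $\Te(X)$.
\item[(T3)] The triple envelope is \emph{essential}: a complete contraction from
$\Te(X)$ into an operator space is completely isometric as soon as its
restriction to $X$ is. (By (O1), $\Te(X)$ inherits this from the injective
envelope of $X$, which contains it.)
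\end{itemize}

A \emph{triple polynomial} over $X$ is a formal linear combination $p$ of words
$x_1x_2^*x_3\cdots x_{2m}^*x_{2m+1}$ with letters in $X$. We denote by $p_V$ its
value in a TRO $V$ containing the letters. If $W$ is a TRO, then (T2) with $V=W$
shows that $\Te(W)=W$. Applying (T2) again, we see that if $W$ is contained
completely isometrically in a TRO $V$, not necessarily as a subTRO, then
\begin{equation}\label{eq:min}
\|p_W\|\le\|p_V\|\qquad\text{for every triple polynomial $p$ over $W$.}
\end{equation}

The \emph{universal TRO} $\Tu(X)$ is generated by a completely isometric copy of
$X$, and every complete contraction from $X$ into a TRO extends to a triple
morphism on $\Tu(X)$. It is obtained from the direct sum of sufficiently many
complete contractions $X\to B(H)$. The map $\sigma_X$ is given by (T2). Thus, if
$\sigma_X$ is injective, every complete contraction from $X$ into a TRO extends
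to a triple morphism on $\Te(X)$.

\subsection{\texorpdfstring{$M_n$}{Mn}-spaces}\label{ss:Mn}

As in \cite{Lup}, we give $M_n$-spaces their minimal operator space structure.
So an \emph{$M_n$-space} is an operator space that embeds completely
isometrically into some $\ell^\infty(I,M_n)$, and a TRO is \emph{$n$-minimal} if
it is an $M_n$-space. For an $M_n$-space $X$, let $I$ be the set of all complete
contractions $X\to M_n$, and embed $X$ into $\ell^\infty(I,M_n)$ by evaluation.
The subTRO that it generates is $\Tu^n(X)$. A complete contraction from $X$ into
any $\ell^\infty(I',M_n)$ extends, coordinate by coordinate, to a triple morphism
on $\Tu^n(X)$. By \eqref{eq:min} the same holds for complete contractions into
any $n$-minimal TRO.

The linking algebra of $\Tu^n(X)$ lies in $\ell^\infty(I,M_{2n})$. It is nuclear
by (C1), and hence so is its corner $\Tu^n(X)$.

\section{The stable extension property}\label{s:sep}

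\begin{definition}\label{def:sep}
An operator space $Z$ has the \emph{stable extension property} if it is separable
and $1$-exact and satisfies the following condition for all
$\delta,\varepsilon>0$. Whenever $E\subset Z$ is finite-dimensional and
$f:E\to F$ is a $\delta$-embedding into a finite-dimensional $1$-exact space,
there is an $\varepsilon$-embedding $g:F\to Z$ with $\cb{gf-\iota_E}<\delta$.
\end{definition}

It is enough to verify this when $F$ is a matrix algebra. Indeed, in general we
can choose an $\varepsilon$-embedding $\theta:F\to M_n$ for which $\theta f$ is a
$\delta$-embedding. If $g:M_n\to Z$ is an $\eta$-embedding with
$\cb{g\theta f-\iota_E}<\delta$ and $\eta$ is small, then $g\theta$ is as
required.

\subsection{Lifting a matrix algebra}

\begin{lemma}\label{lem:lift}
Let $\pi:V\to M_n$ be a surjective triple morphism, $E\subset V$ a
finite-dimensional subspace, $c\ge1$, and $f=c\,\pi|_E$. Suppose that
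$h:M_n\to V$ is a complete contraction and that
\[
c-1+\cb{hf-c^{-1}\iota_E}<\delta .
\]
Then there is a complete isometry $g:M_n\to V$ with $\cb{gf-\iota_E}<\delta$.
\end{lemma}

\begin{proof}
By (T1), $\pi$ extends to a $*$-homomorphism $\pi$ of $A=\mathcal L(V)$ onto
$\mathcal L(M_n)$. Let $J$ be its kernel. By (C2) there is a complete contraction
$s:M_n\to A$ with $\pi s=\mathrm{id}_{M_n}$. Let $e$ run through a quasicentral
approximate unit of $J$, and define $g_e:M_n\to V$ by
\[
g_e(a)=P\bigl(e^{1/2}h(a)e^{1/2}+(1-e)^{1/2}s(a)(1-e)^{1/2}\bigr).
\]
The row $[\,e^{1/2}\ \ (1-e)^{1/2}\,]$ has norm one, so $g_e$ is a complete
contraction. Since $\pi(e)=0$, we have $\pi g_e=\mathrm{id}_{M_n}$. Hence $g_e$
is a complete isometry.

Put $\Delta=hf-c^{-1}\iota_E$. For $x\in E$ we have $hf(x)=c^{-1}x+\Delta(x)$ and
$sf(x)\in cx+J$. Since $(1-e)^{1/2}y\to0$ for $y\in J$, quasicentrality gives
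\[
g_ef(x)-x=P\Bigl(\bigl[(c^{-1}-1)e+(c-1)(1-e)\bigr]x
+e^{1/2}\Delta(x)e^{1/2}\Bigr)+R_e(x),
\]
where the linear maps $R_e$ tend to $0$ pointwise on $E$. By (O3),
$\cb{R_e}\to0$. The element in square brackets is self-adjoint with spectrum in
$[c^{-1}-1,\,c-1]$, so its norm is at most $c-1$. Therefore
\[
\cb{g_ef-\iota_E}\le c-1+\cb\Delta+\cb{R_e},
\]
which is eventually less than $\delta$.
\end{proof}

\subsection{From the triple envelope back to the space}

\begin{theorem}\label{thm:key}
If $X$ is a nonzero separable nuclear operator space and $\sigma_X$ is injective,
then $X$ has the stable extension property.
\end{theorem}

\begin{proof}
Put $V=\Te(X)\subset B(H)$, and take $r_k:B(H)\to X$ as in \eqref{eq:r}. For any
free ultrafilter on $\mathbb N$, the maps $r_k$ define a complete contraction
from $V$ into the corresponding ultrapower of $X$. It is completely isometric on
$X$, and hence on $V$ by (T3). As the ultrafilter is arbitrary,
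\begin{equation}\label{eq:ess}
\lim_k\|r_k^{(m)}(v)\|=\|v\|\qquad(m\in\mathbb N,\ v\in M_m(V)).
\end{equation}
The maps $r_k^{(m)}$ are contractions, so the convergence is uniform on compact
subsets of $M_m(V)$.

We first observe that $X$ is infinite-dimensional. Choose a functional $\varphi$
of norm one on $X$, and $x\in X$ with $\varphi(x)=1$. For each $t\in[0,1]$, the
map $t\varphi$ extends to a triple morphism $V\to\mathbb C$, which sends
$x(x^*x)^j$ to $t^{2j+1}$. So the elements $x(x^*x)^j$, $j\ge0$, are linearly
independent, and $V$ is infinite-dimensional. By \eqref{eq:ess}, each
finite-dimensional subspace of $V$ is mapped injectively into $X$ by some $r_k$.

Now let $E\subset X$ be finite-dimensional, $f:E\to M_n$ a $\delta$-embedding,
and $\varepsilon>0$. Fix $c$ with
\[
\max\{1,\cb f,\cb{f^{-1}}\}<c<1+\delta .
\]
By (O1), $f/c$ extends to $u:X\to M_n$ with $\cb u<1$. Since $X/E$ is
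infinite-dimensional, there is a bounded surjection $w:X\to M_n$ vanishing on
$E$. If $\rho$ is a linear right inverse of $w$, then
$(u+tw)\rho=u\rho+t\,\mathrm{id}_{M_n}$ is invertible for all but finitely many
$t$. Thus, for a suitable small $t$, the map $u+tw$ is a surjective complete
contraction. As $\sigma_X$ is injective, it extends to a surjective triple
morphism $\pi:V\to M_n$, and $f=c\,\pi|_E$.

By (O1) again, $c^{-1}f^{-1}$ extends to a complete contraction
$h_0:M_n\to B(H)$. The maps $r_kh_0f=c^{-1}r_k|_E$ converge to $c^{-1}\iota_E$ in
$\cb\cdot$. So Lemma~\ref{lem:lift} applies with $h=r_kh_0$ for some large $k$,
and gives a complete isometry $g:M_n\to V$ with $\cb{gf-\iota_E}<\delta$.

Finally, consider the complete contractions $r_lg:M_n\to X$. Apply \eqref{eq:ess}
on the unit sphere of $M_n(g(M_n))$, which is compact. Together with (O2), this
shows that $r_lg$ is an $\varepsilon$-embedding for large $l$. For large $l$ we
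also have
\[
\cb{r_lgf-\iota_E}\le\cb{gf-\iota_E}+\cb{r_l|_E-\iota_E}<\delta .\qedhere
\]
\end{proof}

\subsection{The canonical construction}

Let $X=X_0\subset X_1\subset\cdots$ be as in Theorem~\ref{main}(5), and let
$X_\infty$ be the completion of the union.

\begin{proposition}\label{prop:limit}
The space $X_\infty$ is nonzero, separable and nuclear, and $\sigma_{X_\infty}$
is injective. Consequently $X_\infty$ has the stable extension property.
\end{proposition}

\begin{proof}
The spaces $X_k$, $k\ge1$, are nonzero and separable, and they are nuclear by
\S\ref{ss:Mn}. The same then holds for $X_\infty$.

Let $p$ be a triple polynomial over $\bigcup_kX_k$. For a complete contraction
$u:X_\infty\to M_d$, let $p(u)\in M_d$ be the result of applying $u$ to each
letter and evaluating. Choose $k$ such that $X_k$ contains the letters of $p$ and
$n_k\ge d$. Then $u|_{X_k}$ extends to a triple morphism on $X_{k+1}$. This and
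\eqref{eq:min} give
\[
\|p(u)\|\le\|p_{X_{k+1}}\|\le\|p_{\Te(X_\infty)}\| .
\]
Realize $\Tu(X_\infty)$ as a subTRO of $B(\ell^2)$, and let
$u_d:X_\infty\to M_d$ be the compression to the first $d$ coordinates. Then
$u_d(x)\to x$ and $u_d(x)^*\to x^*$ strongly and boundedly, so
$p(u_d)\to p_{\Tu(X_\infty)}$ strongly. It follows that
$\|p_{\Tu(X_\infty)}\|\le\|p_{\Te(X_\infty)}\|$. Hence $\sigma_{X_\infty}$ is
isometric on a dense subspace, and so it is injective. The last assertion follows
from Theorem~\ref{thm:key}.
\end{proof}

\section{The noncommutative Gurarij space}\label{s:NG}

\subsection{Approximate intertwining}\label{ss:inter}

\begin{proposition}\label{prop:univ}
If $Z$ has the stable extension property, then every separable $1$-exact space
$Y$ embeds completely isometrically into $Z$.
\end{proposition}

\begin{proof}
Let $0=E_0\subset E_1\subset\cdots$ be finite-dimensional subspaces with dense
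union in $Y$, and put $f_0=0$. Given a $2^{-k}$-embedding $f_k:E_k\to Z$, apply
Definition~\ref{def:sep} to $f_k^{-1}:f_k(E_k)\to E_{k+1}$. We obtain a
$2^{-k-1}$-embedding $f_{k+1}:E_{k+1}\to Z$ with
$\cb{f_{k+1}|_{E_k}-f_k}\le2^{-k}\cb{f_k}\le2^{1-k}$. The pointwise limit of
$(f_k)$ on $\bigcup_kE_k$ extends to a complete isometry on $Y$.
\end{proof}

\begin{proposition}\label{prop:bf}
Suppose that $Z$ and $Z'$ have the stable extension property, $E\subset Z$ is
finite-dimensional, and $f:E\to Z'$ is a $\delta$-embedding. Then there is a
surjective complete isometry $\alpha:Z\to Z'$ with $\cb{\alpha|_E-f}<\delta$.
\end{proposition}

\begin{proof}
Choose $\delta_0\in(0,\delta)$ such that $f$ is a $\delta_0$-embedding. Then
choose $\delta_1,\delta_2,\ldots>0$ so small that the numbers
$\varepsilon_k=(1+\delta_{k+2})\delta_k+(1+\delta_k)\delta_{k+1}$ satisfy
$\sum_{k\ge0}\varepsilon_k<\delta$. Put $Z_k=Z$ for even $k$ and $Z_k=Z'$ for odd
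$k$, and fix dense sequences in $Z$ and $Z'$.

Start with $E_{-1}=0$, $E_0=E$ and $f_0=f$. Suppose that we have a
finite-dimensional $E_k\subset Z_k$ and a $\delta_k$-embedding
$f_k:E_k\to Z_{k+1}$. Let $E_{k+1}\subset Z_{k+1}$ be spanned by $f_k(E_k)$,
$E_{k-1}$ and the first $k$ terms of the dense sequence. The stable extension
property of $Z_k$ gives a $\delta_{k+1}$-embedding $f_{k+1}:E_{k+1}\to Z_k$ with
\begin{equation}\label{eq:bf}
\cb{f_{k+1}f_k-\iota_{E_k}}<\delta_k .
\end{equation}
From the identity
\[
f_{k+2}|_{E_k}-f_k=f_{k+2}(\iota_{E_k}-f_{k+1}f_k)
+(f_{k+2}f_{k+1}-\iota_{E_{k+1}})f_k
\]
we get $\cb{f_{k+2}|_{E_k}-f_k}\le\varepsilon_k$. So the maps of even and of odd
index converge pointwise on dense subspaces, and their limits extend to complete
isometries $\alpha:Z\to Z'$ and $\beta:Z'\to Z$. On $E_k$, the map $f_k$ differs
from the corresponding limit by at most $\sum_{j\ge k}\varepsilon_j$ in
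$\cb\cdot$. For $k=0$ this is the required estimate. Letting $k\to\infty$ in
\eqref{eq:bf}, it also shows that $\alpha$ and $\beta$ are mutually inverse.
\end{proof}

\subsection{Characterization of the noncommutative Gurarij space}\label{ss:char}

\begin{proposition}\label{prop:equiv}
An operator space $Z$ is noncommutative Gurarij if and only if it has the stable
extension property.
\end{proposition}

\begin{proof}
Assume that $Z$ has the stable extension property. Let $E\subset F$ be
finite-dimensional and $1$-exact, let $\phi:E\to Z$ be a complete isometry, and
fix a linear projection $Q$ of $F$ onto $E$. For any $\eta>0$, applying
Definition~\ref{def:sep} to $\phi^{-1}:\phi(E)\to F$ gives an $\eta$-embedding
$g:F\to Z$ with $\cb{g|_E-\phi}<\eta$. The map $\psi=g+(\phi-g|_E)Q$ extends
$\phi$, and $\cb{\psi-g}\le\eta\cb Q$. For small $\eta$ it is therefore injective,
and
\[
\cb\psi\cb{\psi^{-1}}\le\frac{1+\eta+\eta\cb Q}{(1+\eta)^{-1}-\eta\cb Q}.
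\]
The right-hand side tends to $1$ as $\eta\to0$.

Conversely, assume that $Z$ is noncommutative Gurarij, and let
$E,F,f,\delta,\varepsilon$ be as in Definition~\ref{def:sep}. By
Proposition~\ref{prop:limit} with $X=\mathbb C$, there is a space $N$ with the
stable extension property. By Proposition~\ref{prop:univ} there is a complete
isometry $j:E\to N$. Applying the property of $N$ to $fj^{-1}$, we find an
$\varepsilon$-embedding $g:F\to N$ with $\cb{gf-j}<\delta$.

The subspace $Y=j(E)+g(F)$ of $N$ is finite-dimensional and $1$-exact. So for any
$\eta>0$ the complete isometry $j^{-1}:j(E)\to Z$ extends to $\psi:Y\to Z$ with
$\cb\psi\cb{\psi^{-1}}<1+\eta$. If $E\ne0$, both factors are at least $1$, so
$\psi$ is an $\eta$-embedding. If $E=0$, we arrange this by rescaling. Since
$\psi gf-\iota_E=\psi(gf-j)$, for small $\eta$ the map $\psi g:F\to Z$ is an
$\varepsilon$-embedding with $\cb{\psi gf-\iota_E}<\delta$.
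\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)--(4) and of the first assertion of (5)]
By Propositions \ref{prop:limit} and \ref{prop:equiv}, every space $X_\infty$ is
noncommutative Gurarij. By Propositions \ref{prop:equiv} and \ref{prop:bf}, the
latter with $E=0$, any two noncommutative Gurarij spaces are completely
isometric. This proves (1) and the first assertion of (5). Item (2) is now
Proposition~\ref{prop:univ}, and (3) is Proposition~\ref{prop:bf} with
$Z=Z'=\NGu$. The ``if'' direction of (4) follows from Theorem~\ref{thm:key}. The
``only if'' direction follows from Proposition~\ref{prop:limit}, because $\NGu$
is completely isometric to $X_\infty$.
\end{proof}

\begin{remark}\label{rem:exact}
One cannot require $\alpha|_E=\phi$ in (3), even if $\phi$ is a complete
isometry. By Mazur's theorem on smooth points of separable Banach spaces, some
unit vector $x\in\NGu$ has only one norming functional. Since $\NGu$ contains the
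two-dimensional space $\ell^\infty_2$, some unit vector $y$ has more than one.
The complete isometry $\mathbb Cx\to\mathbb Cy$ sending $x$ to $y$ does not
extend to a surjective isometry of $\NGu$.
\end{remark}

\section{Further properties of the noncommutative Gurarij space}\label{s:further}

\subsection{The automorphism group}\label{ss:aut}

\begin{proof}[Proof of the rest of Theorem~\ref{main}(5), and of (6)]
By the universal property, each element of $\Aut(X_k)$ extends uniquely to a
triple automorphism of $X_{k+1}=\Tu^{n_k}(X_k)$. Uniqueness makes this extension
a group homomorphism $\Aut(X_k)\to\Aut(X_{k+1})$. It is continuous, because
pointwise convergence of isometries can be tested on the dense set of values of
triple polynomials over $X_k$. Iterating, we get a homomorphism
$\alpha\mapsto\widehat\alpha$ from $\Aut(X)$ to $\Aut(X_\infty)$, which is
continuous because $\bigcup_kX_k$ is dense. Restriction to $X$ is a continuous
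inverse on its range. This completes the proof of (5).

For (6) we use the classical representation of a topological group by isometries
\cite{Tel}. A Polish group $G$ has a bounded compatible left-invariant metric
$d$. Let $X\subset\ell^\infty(G)$ be the closed span of the constants and the
functions $d_a=d(a,\cdot)$, $a\in G$. It is a nonzero separable $M_1$-space. Left
translation defines a homomorphism $G\to\Aut(X)$ with $g\cdot d_a=d_{ga}$. Since
\[
\|g\cdot d_a-g'\cdot d_a\|=d(ga,g'a)\qquad(g,g',a\in G),
\]
this homomorphism is a topological embedding. By (5), $G$ embeds into the Polish
group $\Aut(\NGu)$. The image is closed, as is every Polish subgroup of a Polish
group.
\end{proof}

\subsection{TROs containing the noncommutative Gurarij space}\label{ss:exact}

Let $U_1,\dots,U_n$ be the canonical unitary generators of the full group
C*-algebra $C^*(\mathbb F_n)$, and let $L_n$ be their linear span. Pisier
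\cite[Theorem 7]{Pis} proved that $\ex(L_n)\ge n/(2\sqrt{n-1})$ for $n\ge2$.

\begin{proposition}\label{prop:nonexact}
If a TRO $W\subset B(H)$ contains $\NGu$ completely isometrically, then it
contains every $L_n$ completely isometrically. In particular $\ex(W)=\infty$.
\end{proposition}

\begin{proof}
We may assume that $\NGu$ generates $W$. As $\NGu$ is infinite-dimensional,
scaling a map of finite rank gives a complete contraction of $\NGu$ onto $L_n$.
By (T2) and the injectivity of $\sigma_{\NGu}$, it extends to a triple morphism
$\pi:W\to C^*(\mathbb F_n)$. Choose $y_i\in W$ with $\pi(y_i)=U_i$, and put
\[
z_i=y_i\,\chi(y_i^*y_i),\qquad\text{where }\chi(t)=\max\{1,t\}^{-1/2}.
\]
Then $\|z_i\|\le1$. Approximating $\chi$ by polynomials shows that $z_i\in W$ and
$\pi(z_i)=\chi(1)U_i=U_i$. Each $z_i$ is the upper left corner of a unitary on
$H\oplus H$, and these unitaries define a representation of $C^*(\mathbb F_n)$.
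Hence $U_i\mapsto z_i$ is a complete contraction $L_n\to W$. It has the completely
contractive left inverse $\pi$, so it is a complete isometry.
\end{proof}

Every C*-algebra is a TRO, so Proposition~\ref{prop:nonexact} proves item (7) of
Theorem~\ref{main}. Since $\ex(\NGu)=1$, it also proves item (8). The proof of
Theorem~\ref{main} is complete.

\subsection{Gurarij \texorpdfstring{$M_q$}{Mq}-spaces}

For fixed $q$, the same arguments give the analogs of (1)--(6) for $M_q$-spaces
stated in \cite[Theorem 1.2]{Lup}. One replaces $1$-exact spaces by $M_q$-spaces
and $\Tu$ by $\Tu^q$, and takes $n_k=q$ for all $k$. In Lemma~\ref{lem:lift} and
Theorem~\ref{thm:key}, the algebra $M_n$ is replaced by a finite direct sum of
copies of $M_q$. Facts (O1) and (O2) hold for such sums coordinatewise, and by
compactness and (O2) every finite-dimensional $M_q$-space has an
$\varepsilon$-embedding into one of them. In Proposition~\ref{prop:limit} one
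takes $d=q$ and omits the compressions, since the norm of $\Tu^q(X_\infty)$ is by
definition computed from maps into $M_q$. The tensor indecomposability statement
in item (7) of that companion theorem is a separate result, which we do not
treat.

\begin{thebibliography}{99}

\bibitem{Arv} W.~Arveson, \emph{Notes on extensions of C*-algebras}, Duke Math.
J. \textbf{44} (1977), 329--355.

\bibitem{BLLM} D.~Barto\v{s}ov\'a, J.~L\'opez-Abad, M.~Lupini, and B.~Mbombo,
\emph{The Ramsey property for operator spaces and noncommutative Choquet
simplices}, arXiv:2006.04799.

\bibitem{BY} I.~Ben Yaacov, \emph{Fra\"{\i}ss\'e limits of metric structures}, J.
Symb. Log. \textbf{80} (2015), 100--115.

\bibitem{BLM} D.~P. Blecher and C.~Le Merdy, \emph{Operator algebras and their
modules: an operator space approach}, Oxford University Press, 2004.

\bibitem{BO} N.~P. Brown and N.~Ozawa, \emph{C*-algebras and finite-dimensional
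approximations}, American Mathematical Society, 2008.

\bibitem{ER} E.~G. Effros and Z.-J. Ruan, \emph{Operator spaces}, Oxford
University Press, 2000.

\bibitem{Gur} V.~I. Gurarij, \emph{Spaces of universal placement, isotropic
spaces and a problem of Mazur on rotations of Banach spaces}, Sibirsk. Mat. Zh.
\textbf{7} (1966), 1002--1013.

\bibitem{Ham} M.~Hamana, \emph{Triple envelopes and \v{S}ilov boundaries of
operator spaces}, Math. J. Toyama Univ. \textbf{22} (1999), 77--93.

\bibitem{KR} M.~Kaur and Z.-J. Ruan, \emph{Local properties of ternary rings of
operators and their linking C*-algebras}, J. Funct. Anal. \textbf{195} (2002),
262--305.

\bibitem{KW} E.~Kirchberg and S.~Wassermann, \emph{C*-algebras generated by
operator systems}, J. Funct. Anal. \textbf{155} (1998), 324--351.

\bibitem{KS} W.~Kubi\'s and S.~Solecki, \emph{A proof of uniqueness of the
Gurari\u{\i} space}, Israel J. Math. \textbf{195} (2013), 449--456.

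\bibitem{Lup} M.~Lupini, \emph{Uniqueness, universality, and homogeneity of the
noncommutative Gurarij space}, Adv. Math. \textbf{298} (2016), 286--324;
arXiv:1410.3345.

\bibitem{LupF} M.~Lupini, \emph{Fra\"{\i}ss\'e limits in functional analysis},
Adv. Math. \textbf{338} (2018), 93--174; arXiv:1510.05188.

\bibitem{LupKW} M.~Lupini, \emph{The Kirchberg--Wassermann operator system is
unique}, J. Math. Anal. Appl. \textbf{459} (2018), 1251--1259.

\bibitem{Lus} W.~Lusky, \emph{The Gurarij spaces are unique}, Arch. Math.
\textbf{27} (1976), 627--635.

\bibitem{Oik} T.~Oikhberg, \emph{The non-commutative Gurarii space}, Arch. Math.
\textbf{86} (2006), 356--364.

\bibitem{Pis} G.~Pisier, \emph{Exact operator spaces}, Ast\'erisque \textbf{232}
(1995), 159--186; arXiv:math/9308204.

\bibitem{Tel} S.~Teleman, \emph{Sur la repr\'esentation lin\'eaire des groupes
topologiques}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{74} (1957), 319--339.

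\end{thebibliography}
\end{document}
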